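\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\G{{\mathcal G}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\ord{{\rm ord}}
\def\pr{\noindent{\it Proof. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[]{Meromorphic functions sharing many values on compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $q$ be distinct non-constant meromorphic functions on a compact Riemann surface of genus $g$, and suppose that they share $n\geq 5$ values, ignoring multiplicities. Ding and Zieve left open whether the inequality $(n-4)(\deg p+\deg q)\leq 2g-2$ always holds. We show that it does not. The sharp bound is $4g-4$, and up to unramified coverings and M\"obius transformations it is attained by exactly five pairs, all of them modular. Consequently, for $g\geq 2$ Schweizer's bound $n\leq 2+\sqrt{2g+2}$ is attained only in genera $7$, $17$, and $49$. We also show that the inequality in question is true if one of the values is transcendental over the others, and we find the least genus in which $n$ generic values can be shared.
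\end{abstract}

\maketitle

\section{Introduction}
Two meromorphic functions $p$ and $q$ are said to {\it share} a value $a\in\P^1(\C)$ if the sets $p^{-1}(a)$ and $q^{-1}(a)$ are equal. By a classical theorem of Nevanlinna \cite{nev}, distinct non-constant meromorphic functions on $\C$ share at most four values. On the sphere the maximum is three (see \cite{as}, \cite{piz}), and on tori it is four, an example being due to Reinders \cite{rei}.

On compact Riemann surfaces of genus $g\geq 2$, much less is known. Sauer \cite{sau} proved that the number $n$ of shared values is at most $2+2\sqrt g$, and Schweizer \cite{s1} improved this to
\begin{equation}\label{sch} n\leq 2+\sqrt{2g+2}. \end{equation}
Schweizer later showed that every finite set of values is shared on a suitable surface \cite{s2}.

More precise estimates involve the degrees of the functions. In their paper \cite{dz}, Ding and Zieve examined the inequality
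\begin{equation}\label{dz} (n-4)(\deg p+\deg q)\leq 2g-2, \end{equation}
which had appeared in the literature as a theorem. They found a mistake in its proof, proved a substitute, and pointed out that it is not known whether \eqref{dz} is always true. The standard count based on the Riemann--Hurwitz formula gives only
\begin{equation}\label{rh} (n-4)(\deg p+\deg q)\leq 4g-4. \end{equation}

In this paper, we show that \eqref{dz} is false and that \eqref{rh} is sharp, and we list all cases of equality for $n\geq5$. For a subgroup $\Gamma$ of finite index in $\PSL_2(\Z)$, we denote by $X(\Gamma)$ the compactification of $\Gamma\backslash\HH$, where $\HH$ is the upper half-plane. If $X(\Gamma)$ has genus zero, we fix an isomorphism $h:X(\Gamma)\to\P^1(\C)$ and regard it as a function of $\tau\in\HH$. The symbols $\Gamma_0(L)$, $\Gamma_1(L)$, $\Gamma(L)$ stand for the images of the usual congruence groups in $\PSL_2(\Z)$.

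Our first result is the following classification.

\begin{theorem}\label{t1}
Let $R$ be a compact Riemann surface of genus $g$, and let $p$ and $q$ be distinct non-constant meromorphic functions on $R$ sharing $n\geq 5$ values. Then equality holds in \eqref{rh} if and only if
$$p=\mu\circ h(\tau)\circ W,\qquad q=\mu\circ h(m\tau)\circ W,$$
where $\mu$ is a M\"obius transformation, $W:R\to X(\Gamma\cap\Gamma_0(m))$ is an unramified covering, and $\Gamma$, $m$, $n$ are given by a row of the table
$$
\begin{array}{c|c|c|c|c}
\Gamma & m & n & d_0 & g_0\\ \hline
\Gamma_0(12) & 5 & 6 & 6 & 7\\
\Gamma_0(16) & 5 & 6 & 6 & 7\\
\Gamma_0(16) & 9 & 6 & 12 & 13\\
\Gamma_0(18) & 7 & 8 & 8 & 17\\
\Gamma(5) & 11 & 12 & 12 & 49
\end{array}
$$
Here $g_0$ is the genus of $X(\Gamma\cap\Gamma_0(m))$, and $d_0$ is the degree of $h(\tau)$ and of $h(m\tau)$ on this surface.
\end{theorem}

Each of these pairs violates \eqref{dz} by a factor of two. The theorem also settles when \eqref{sch} is an equality.

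\begin{corollary}\label{c1}
Let $g\geq 2$. There exists a compact Riemann surface of genus $g$ with two distinct non-constant meromorphic functions sharing $2+\sqrt{2g+2}$ values if and only if $g\in\{7,17,49\}$.
\end{corollary}

A counterexample to \eqref{dz} that can be checked by hand is Jacobi's modular equation of degree five \cite{jac}, written as
\begin{equation}\label{jac} (x-y)^6=16\,xy\,(1-x^4)(1-y^4). \end{equation}
The coordinates $x$ and $y$ have degree six on this curve and share the values $0$, $\infty$, $\pm1$, $\pm i$. The genus is seven (see Section \ref{exm}), so \eqref{dz} would read $24\leq 12$.

The sets of values occurring in Theorem \ref{t1} are very special. Our second result shows that \eqref{dz} becomes true as soon as a single value is generic.

\begin{theorem}\label{t2}
Let $p$ and $q$ be distinct non-constant meromorphic functions on a compact Riemann surface of genus $g$ sharing $n\geq 5$ values. Assume that one of these values is transcendental over the field generated over $\Q$ by the remaining finite ones. Then
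$$(n-4)(\deg p+\deg q)<2g-2.$$
\end{theorem}

If all the values are generic, the optimal replacement for \eqref{sch} can be found exactly.

\begin{theorem}\label{t3}
Let $a_1,\dots,a_n\in\C$, where $n\geq 5$, be algebraically independent over $\Q$. Then the least genus of a compact Riemann surface with two distinct non-constant meromorphic functions sharing $a_1,\dots,a_n$ is $n^2-3n$ for odd $n$, and $n^2-3n-1$ for even $n$.
\end{theorem}

For arbitrary sets of $n$ values, \eqref{sch} and Theorem \ref{t3} place the least genus asymptotically between $n^2/2$ and $n^2$. We do not determine the constant in that problem.

The plan of the paper is as follows. In the second section, we describe the algebraic relation between functions sharing at least five values, and prove the ``only if'' part of Theorem \ref{t1} by studying the group that preserves each class of cusps of a punctured sphere. In the third section, we prove Theorems \ref{t2} and \ref{t3} by differentiating this algebraic relation with respect to the shared values. In the fourth section, we construct the five extremal pairs and verify the example \eqref{jac}.

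\section{Meromorphic functions attaining the Riemann--Hurwitz bound}

\subsection{Plane models and modular curves}
Throughout the paper, $p$ and $q$ are distinct non-constant meromorphic functions on a compact Riemann surface $R$ of genus $g$ that share every value in a set $S$ of cardinality $n\geq 5$. We set
$$D_a=p^{-1}(a),\qquad D=p^{-1}(S),\qquad N=|D|.$$
Composing $p$ and $q$ with a M\"obius transformation with rational coefficients, we may assume whenever convenient that $S\subset\C$. We then write
$$\Pi(z)=\prod_{a\in S}(z-a).$$

We call the pair $p,q$ {\it primitive} if it generates the field of meromorphic functions on $R$. In general, $p=p_0\circ W$ and $q=q_0\circ W$, where $W:R\to R_0$ is a holomorphic map and $p_0,q_0$ is a primitive pair on a compact Riemann surface $R_0$. As $W$ is surjective, $p_0$ and $q_0$ also share the values in $S$.

\begin{lemma}\label{form}
The functions $p$ and $q$ have the same degree $d$, and $d\geq n$. If the pair is primitive and $S\subset \C$, then the irreducible polynomial relating $p$ and $q$ can be normalized to have the form
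\begin{equation}\label{eq} F(x,y)=(x-y)^d+\Pi(x)\Pi(y)H(x,y), \end{equation}
where $H$ is a non-zero polynomial of degree at most $d-n$ in each variable.
\end{lemma}
\pr We may assume that the pair is primitive and $S\subset\C$. Set $d=\deg p=\deg_yF$ and $d'=\deg q=\deg_xF$. For $a\in S$, the closure of the curve $F=0$ in $\P^1\times\P^1$ meets the lines $x=a$ and $y=a$ only at $(a,a)$. Hence
$$F(a,y)=c_a(a-y)^d,\qquad F(x,b)=c'_b(x-b)^{d'},\qquad a,b\in S,$$
with non-zero constants $c_a,c_b'$. Evaluating $F(a,b)$ in two ways, we get
\begin{equation}\label{cc} (a-b)^{d-d'}=c_b'/c_a,\qquad a\neq b. \end{equation}
If $d\neq d'$, it follows that every cross-ratio of four distinct points of $S$ has modulus one. Sending one point of $S$ to infinity, we obtain four points of the plane with equal pairwise distances, which is impossible. Thus $d=d'$.

Now \eqref{cc} shows that all the constants $c_a,c_b'$ coincide, and we may take them to be one. Then $F-(x-y)^d$ is divisible by $\Pi(x)\Pi(y)$. The quotient is non-zero because $p\neq q$, and therefore $d\geq n$. \qed

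\medskip
From now on, $d$ denotes the common degree of $p$ and $q$. The next lemma is the usual count behind \eqref{rh}, with the case of equality recorded.

\begin{lemma}\label{count}
We have $N\leq 2d$ and $(n-4)d\leq 2g-2$. Equality holds in the second inequality if and only if $N=2d$ and both $p$ and $q$ are unramified outside $D$.
\end{lemma}
\pr Assume that $S\subset\C$. The non-zero function $p-q$ has at most $2d$ poles and vanishes on $D$, so $N\leq 2d$. By the Riemann--Hurwitz formula,
$$2g-2=(n-4)d+(2d-N)+\rho,$$
where $\rho$ is the total ramification of $p$ outside $D$. The same formula holds for $q$. \qed

\medskip
We will use the following known results on Fuchsian and arithmetic groups.

\begin{enumerate}
\item[(A)] A lattice in $\PSL_2(\R)$ that has infinite index in its commensurator is arithmetic (Margulis \cite[Ch.~IX]{mar}). A non-cocompact arithmetic lattice is conjugate to a group commensurable with $\PSL_2(\Z)$, and the commensurator of such a group is ${\rm PGL}_2^+(\Q)$ (see \cite[Ch.~8]{mr}).
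\item[(B)] Let $A=\Z[1/m]$, where $m>1$, and let $I$ be a non-zero ideal of $A$. The matrices
$\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$, $s\in I$, generate a subgroup of finite index in $\SL_2(A)$ (Vaserstein \cite{vas}, Liehl \cite{lie}). Every subgroup of finite index in $\SL_2(A)$ contains the kernel of reduction modulo some integer coprime to $m$ (Serre \cite{ser}).
\item[(C)] Every torsion-free congruence subgroup of $\PSL_2(\Z)$ of genus zero is conjugate in $\PSL_2(\R)$ to one of fifteen groups (Sebbar \cite{seb}). Those with at least five cusps are the following:
$$
\begin{array}{ll}
6\text{ cusps:}& \Gamma_0(12),\ \Gamma_0(16),\ \Gamma_1(7),\ \Gamma_1(8);\\
8\text{ cusps:}& \Gamma_0(18),\ \Gamma_1(9),\ \Gamma_1(10);\\
10\text{ cusps:}& \Gamma_1(12),\ \Gamma_1(8)\cap\Gamma(2);\\
12\text{ cusps:}& \Gamma(5).
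\end{array}
$$
\end{enumerate}

The index of $\Gamma_0(m)$ in $\PSL_2(\Z)$ and the number of its cusps are
$$\psi(m)=m\prod_{\ell\mid m}\Big(1+\frac1\ell\Big),\qquad \nu(m)=\sum_{e\mid m}\varphi\big(\gcd(e,m/e)\big),$$
where $\ell$ runs over primes (see \cite[\S 1.2, \S 3.8]{ds}). The function $r=\psi/\nu$ is multiplicative, and
\begin{equation}\label{r} r(\ell^{2j})=\ell^j,\qquad r(\ell^{2j+1})=\ell^j\,\frac{\ell+1}{2}. \end{equation}

\begin{lemma}\label{cusps}
Let $\Gamma\subset\PSL_2(\Z)$ be a group with $n$ cusps that contains $\Gamma(M)$. Let $m$ be coprime to $M$, and let $\gamma\in\PSL_2(\Z)$. Then $\Lambda=\Gamma\cap\gamma^{-1}\Gamma_0(m)\gamma$ has index $\psi(m)$ in $\Gamma$ and has $n\nu(m)$ cusps.
\end{lemma}
\pr The action of $\SL_2(\Z)$ on the $\psi(m)$ cosets of $\gamma^{-1}\Gamma_0(m)\gamma$ factors through $\SL_2(\Z/m\Z)$. The principal congruence subgroup of level $M$ maps onto this group. Hence $\Gamma$ is transitive on the cosets, which gives the index.

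The cusps of $\Lambda$ over a cusp of $\Gamma$ correspond to the orbits of the stabilizer of that cusp on the cosets. This stabilizer is generated by a conjugate of $T^w$, where $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $w\mid M$. Modulo $m$, the matrices $T^w$ and $T$ generate the same group, so there are $\nu(m)$ orbits. \qed

\subsection{Proof of Theorem \ref{t1} and its corollary}
The ``if'' part of Theorem \ref{t1} is proved in Section \ref{exm}. Here we assume that $(n-4)d=2g-2$. Write $p=p_0\circ W$ and $q=q_0\circ W$ as above, and set $k=\deg W$. By the Riemann--Hurwitz formula and Lemma \ref{count},
$$2g-2\geq k\,(2g(R_0)-2)\geq k\,(n-4)\deg p_0=2g-2.$$
Thus $W$ is unramified, and the pair $p_0,q_0$ also gives equality. We may therefore assume that $p,q$ is primitive.

By Lemma \ref{count}, $p$ and $q$ restrict to unramified coverings $R\setminus D\to\P^1(\C)\setminus S$. We begin by uniformizing them and applying the theorem of Margulis, as in the work on unramified correspondences of Mochizuki \cite{moc} and of Bogomolov and Tschinkel \cite{bt}.

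Let $h:\HH\to\P^1(\C)\setminus S$ be a universal covering, with group $\Gamma\subset\PSL_2(\R)$. There are a universal covering $\pi:\HH\to R\setminus D$ and an element $\alpha\in\PSL_2(\R)$ such that
\begin{equation}\label{unif} p\circ\pi=h,\qquad q\circ\pi=h\circ\alpha. \end{equation}
The group $\Lambda$ of $\pi$ has index $d$ in both $\Gamma$ and $\alpha^{-1}\Gamma\alpha$. By primitivity, $\Lambda=\Gamma\cap\alpha^{-1}\Gamma\alpha$. Moreover, $\alpha\notin\Gamma$, since $p\neq q$.

These three groups have the same set $\mathcal C$ of parabolic fixed points. The maps $h$ and $\pi$ extend to $\mathcal C$, and \eqref{unif} remains valid there. The fibers of $h:\mathcal C\to S$ are the $\Gamma$-orbits. Since $p=q$ on $D=\pi(\mathcal C)$, the element $\alpha$ belongs to the group
$$\G=\{\beta\in\PSL_2(\R)\ :\ \beta \text{ maps every $\Gamma$-orbit in $\mathcal C$ onto itself}\}.$$

\begin{lemma}\label{max}
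If $\Gamma\subset\Gamma'\subset\G$ and $[\Gamma':\Gamma]$ is finite, then $\Gamma'=\Gamma$.
\end{lemma}
\pr Set $j=[\Gamma':\Gamma]$. The inclusion induces a map of degree $j$ from $\P^1(\C)$ to the compactification of $\Gamma'\backslash\HH$. Since $\Gamma$ and $\Gamma'$ have the same orbits on $\mathcal C$, this map is totally ramified at every point of $S$. Hence $n(j-1)\leq 2j-2$, and $j=1$. \qed

\medskip
By Lemma \ref{max}, $\Gamma$ has infinite index in $\langle\Gamma,\alpha\rangle$, and hence in its commensurator. By (A), after a conjugation $\Gamma$ is commensurable with $\PSL_2(\Z)$ and lies in ${\rm PGL}_2^+(\Q)$. Being the fundamental group of a punctured sphere, $\Gamma$ is generated by parabolic elements, so it lies in $\PSL_2(\Q)$. The lattice $\Z^2$ has finitely many images under $\Gamma$, and their sum is an invariant lattice. After one more conjugation, we therefore have
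\begin{equation}\label{norm} \Gamma\subset\PSL_2(\Z). \end{equation}

Whenever \eqref{norm} holds, $\mathcal C=\P^1(\Q)$, and Lemma \ref{max} gives
\begin{equation}\label{int} \G\cap\PSL_2(\Z)=\Gamma. \end{equation}
Furthermore, $\alpha$ is represented by an integer matrix with coprime entries and positive determinant $m$, and $m>1$ by \eqref{int}. We write this matrix as
\begin{equation}\label{smith}
\alpha=\gamma_1\delta\gamma_2,\qquad \delta=\begin{pmatrix}m&0\\0&1\end{pmatrix},\qquad \gamma_1,\gamma_2\in\SL_2(\Z).
\end{equation}
We identify the points of $\P^1(\Q)$ with primitive column vectors $v\in\Z^2$ taken up to sign. Notice that if $\gamma_2v=(a,c)$, then $\alpha v$ is $\gcd(m,c)$ times a primitive vector.

\begin{lemma}\label{cong}
For any conjugate of $\Gamma$ satisfying \eqref{norm}, there is an integer $M$ coprime to the corresponding $m$ such that $\Gamma(M)\subset\Gamma$.
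\end{lemma}
\pr The vector $v=\gamma_2^{-1}(0,1)$ is primitive, and so is $\alpha v$. As $\alpha\in\G$, we have $\gamma\alpha v=v$ for a matrix $\gamma$ representing an element of $\Gamma$. In a positively oriented basis of $\Z^2$ beginning with $v$, the element $\gamma\alpha$ has the form $\left(\begin{smallmatrix}1&*\\0&m\end{smallmatrix}\right)$, and $\Gamma$ contains $\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ for some $w>0$. Conjugating the second matrix by powers of the first, we see that $\G$ contains the group $U$ of matrices $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ with $s\in wA$, where $A=\Z[1/m]$.

Take $\gamma'\in\Gamma$ such that $v$ and $\gamma'v$ are linearly independent. In the basis $v,\gamma'v$ of $\Q^2$, the groups $U$ and $\gamma'U\gamma'^{-1}$ contain, respectively, all upper and all lower unipotent matrices with off-diagonal entry in some non-zero ideal of $A$. A rational change of basis does not affect the commensurability class of $\SL_2(A)$. Therefore, by (B), the group $\G$ contains the image of a subgroup of finite index in $\SL_2(A)$, and so contains $\Gamma(M)$ for some $M$ coprime to $m$. It remains to apply \eqref{int}. \qed

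\medskip
Thus $\Gamma$ is a torsion-free congruence group of genus zero with $n$ cusps, and we may assume that it is one of the ten groups listed in (C). We define $m$ and $M$ for this choice of $\Gamma$. Let $L$ be the number appearing in the name of $\Gamma$, with $L=8$ for $\Gamma_1(8)\cap\Gamma(2)$. The inclusions $\Gamma(M)\subset\Gamma\subset\Gamma_0(L)$ imply $L\mid M$, so that
\begin{equation}\label{cop} \gcd(L,m)=1. \end{equation}

Since $\alpha\Gamma\alpha^{-1}\subset\G$, it follows from \eqref{int} and \eqref{smith} that
$$\Lambda=\Gamma\cap\alpha^{-1}\PSL_2(\Z)\alpha=\Gamma\cap\gamma_2^{-1}\Gamma_0(m)\gamma_2.$$
By Lemma \ref{cusps}, $d=\psi(m)$ and $N=n\nu(m)$. The condition $N=2d$ becomes
\begin{equation}\label{rm} r(m)=n/2. \end{equation}
In view of \eqref{r}, every prime divisor $\ell$ of $m$ satisfies $\ell\leq n-1$.

Suppose first that $\Gamma=\Gamma_0(L)$. The primes allowed by this bound and \eqref{cop} are $5$ for $L=12$, then $3,5$ for $L=16$, and $5,7$ for $L=18$. Solving \eqref{rm} by means of \eqref{r}, we obtain the first four rows of the table.

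In the remaining seven cases, $\Gamma\subset\Gamma_1(L)$. We claim that every prime $\ell\mid m$ satisfies $\ell\equiv\pm1\pmod L$. Indeed, by \eqref{cop}, for $t\in\{1,\ell\}$ there is a primitive vector $v_t$ with
$$v_t\equiv(1,0)\pmod L,\qquad \gamma_2v_t\equiv(1,t)\pmod m.$$
The vector $\alpha v_t/t$ is primitive and $\Gamma$-equivalent to $v_t$, so $\alpha v_t\equiv\pm(t,0)\pmod L$. Since $\alpha v_1\equiv\alpha v_\ell\pmod L$, the claim follows.

Together with $\ell\leq n-1$, the claim leaves two possibilities. The first is $\Gamma=\Gamma_1(8)\cap\Gamma(2)$ with $m$ a power of $7$. Here $n/2=5$, while $r(7)=4$ and $r(7^j)\geq7$ for $j\geq2$, so \eqref{rm} fails. The second is $\Gamma=\Gamma(5)$ with $m$ a power of $11$. Here \eqref{rm} gives $m=11$, which is the last row.

It remains to identify $\alpha$. Theorem \ref{ex} below shows directly that $\delta\in\G$ in each of the five cases. By Lemma \ref{cusps}, $\PSL_2(\Z)=\Gamma_0(m)\Gamma$. Since $\delta\Gamma_0(m)\delta^{-1}\subset\PSL_2(\Z)$, we can therefore choose \eqref{smith} with $\gamma_2\in\Gamma$. Then $\gamma_1\in\G$, and $\gamma_1\in\Gamma$ by \eqref{int}. After replacing $\pi$ by $\pi\circ\gamma_2^{-1}$, the equalities \eqref{unif} become $p\circ\pi=h(\tau)$ and $q\circ\pi=h(m\tau)$, and $R=X(\Gamma\cap\Gamma_0(m))$. Finally, our $h$ differs from the isomorphism fixed in the introduction by a M\"obius transformation. \qed

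\medskip
\noindent{\it Proof of Corollary \ref{c1}.} For $g\geq2$, equality in \eqref{sch} means that $n\geq5$ and $(n-4)n=2g-2$. By Lemmas \ref{form} and \ref{count},
$$(n-4)n\leq(n-4)d\leq2g-2.$$
So equality holds in \eqref{sch} exactly when it holds in \eqref{rh} and $d=n$. By Theorem \ref{t1}, this happens exactly when $\deg W=1$ and the row is not the third one. \qed

\section{Meromorphic functions sharing generic values}
In this section, we assume that $S\subset\C$. For $z\in D$, we denote by $e_z$ and $f_z$ the local degrees of $p$ and $q$ at $z$. We write $(p)_\infty$ and $(q)_\infty$ for the polar divisors.

The next lemma is a version of the variational method used by Clemens \cite{cle}, Xu \cite{xu}, and Chen \cite{che} to bound the genera of curves on very general varieties. We express it through derivations of $\C$.

\begin{lemma}\label{der}
Assume that the pair $p,q$ is primitive and that $a\in S$ is transcendental over $\Q(S\setminus\{a\})$. Then there is a non-zero meromorphic differential $\omega_a$ on $R$ such that
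$${\rm div}\,\omega_a\ \geq\sum_{z\in D\setminus D_a}(e_z+f_z-1)\,z-2(p)_\infty-2(q)_\infty.$$
\end{lemma}
\pr Choose a derivation $\partial$ of $\C$ with $\partial a=1$ and $\partial b=0$ for $b\in S\setminus\{a\}$. A superscript $\partial$ will mean that $\partial$ is applied to the coefficients of a polynomial or a Laurent series. With $F$ as in \eqref{eq}, set
$$\omega_a=\frac{F^\partial(p,q)}{F_y(p,q)}\,dp.$$

Suppose that $\omega_a=0$. Then $F^\partial=\lambda F$ for some $\lambda\in\C$. For distinct $b,b'\in S$, formula \eqref{eq} gives $F^\partial(b,b')=0$ and $F(b,b')\neq0$, so $\lambda=0$. Thus $a$ is a root of the non-zero polynomial $F(x,x)$, whose coefficients lie in the field $\ker\partial$. This forces $\partial a=0$, a contradiction.

Now expand $p$ and $q$ in a local parameter at a point $z\in R$. Applying $\partial$ and the usual differential to the identity $F(p,q)=0$ of formal Laurent series, we obtain
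$$F^\partial+F_x\,p^\partial+F_y\,q^\partial=0,\qquad F_x\,dp+F_y\,dq=0.$$
Hence the expansion of $\omega_a$ at $z$ is
$$\omega_a=p^\partial dq-q^\partial dp.$$
If $p$ and $q$ have poles of orders $u,v\geq0$ at $z$, this gives $\ord_z\,\omega_a\geq-2u-2v$. If $z\in D_b$ with $b\neq a$, then $p^\partial$ and $q^\partial$ vanish to orders at least $e_z$ and $f_z$, because $\partial b=0$. Therefore $\ord_z\,\omega_a\geq e_z+f_z-1$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{t2}.} A M\"obius transformation with rational coefficients preserves the hypothesis, and by the Riemann--Hurwitz formula it suffices to treat primitive pairs. Taking degrees in Lemma \ref{der} and using $N\leq2d$, we get
$$2g-2\geq2(n-1)d-(N-|D_a|)-4d>2(n-4)d,$$
as required. \qed

\medskip
To compare the differentials attached to different values, we need a form of the Castelnuovo--Severi inequality.

\begin{lemma}\label{cs}
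Assume that the pair $p,q$ is primitive, and let $t$ be a meromorphic function of degree $e\geq1$ on $R$. Suppose that there are $k$ ordered pairs of distinct points of $R$ at which the map $(p,q,t)$ takes equal values. Then
$$2g-2+2e+k\leq2d(e-1).$$
\end{lemma}
\pr Let $Y$ be the disjoint union of the desingularized components, other than the diagonal, of the fiber product $t(z)=t(z')$. Let $\pi_1,\pi_2:Y\to R$ be the projections. They have the same degree on each component, and these degrees add up to $e-1$.

If $t$ has local degree $j$ at $z$, then $j-1$ points of $Y$ lie over $(z,z)$. Altogether there are $2g-2+2e$ such points. At least $k$ further points of $Y$ lie over the given pairs. At all these points,
$$p\circ\pi_1=p\circ\pi_2,\qquad q\circ\pi_1=q\circ\pi_2.$$
By primitivity, on each component one of these equations is not an identity. If the projections have degree $l$ on the component, that equation has at most $2dl$ solutions there. Summing over the components proves the lemma. \qed

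\begin{theorem}\label{gen}
Assume that the pair $p,q$ is primitive and that the elements of $S$ are algebraically independent over $\Q$. Then
\begin{equation}\label{imp} 2g-2\geq2(n-4)d+n-2. \end{equation}
Moreover, $(n,d,g)\neq(5,6,9)$.
\end{theorem}
\pr By Theorem \ref{t2} and Lemma \ref{cs}, the degree $e$ of any non-constant function on $R$ satisfies $2(n-4)d<2d(e-1)$. Hence
\begin{equation}\label{gon} e\geq n-2. \end{equation}
Set $\eta_a=(p-a)(q-a)\,\omega_a$ for $a\in S$, and
$$B=\sum_{z\in D}(e_z+f_z-1)\,z-3(p)_\infty-3(q)_\infty.$$
By Lemma \ref{der}, the divisor $Z_a={\rm div}\,\eta_a-B$ is effective, and its support contains $D_a$. Its degree is
$$s=2g-2-2(n-4)d-(2d-N).$$
Let $V$ be the span of the differentials $\eta_a$. If $\dim V=1$, all the divisors $Z_a$ coincide, so $s\geq N\geq n$. Otherwise, some ratio $\eta_a/\eta_b$ is a non-constant function of degree at most $s$, and $s\geq n-2$ by \eqref{gon}. Since $N\leq2d$, this proves \eqref{imp}.

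Suppose now that $(n,d,g)=(5,6,9)$. Then $s=N-8\leq4$, so $\dim V\neq1$. If $\dim V\geq3$, Clifford's theorem applied to $Z_a$ shows that $R$ is hyperelliptic, contrary to \eqref{gon}. Thus $\dim V=2$.

Let $t$ be the ratio of two basis elements of $V$, and let $b$ be the degree of the fixed part of the pencil spanned by the $Z_a$. The degree of $t$ is $e=s-b$, and $3\leq e\leq4$. The function $t$ is constant on the points of $D_a$ outside the fixed part. In total, at least $N-b=e+8\geq11$ points of $D$ lie outside the fixed part. Eleven points distributed among five sets give at least $14$ ordered pairs of distinct points from the same set. Lemma \ref{cs} now yields $30+2e\leq12(e-1)$, which is false for $e\leq4$. \qed

\medskip
By Lemma \ref{form}, the primitive pairs of the least possible degree $d=n$ come from the curves
$$E_c:\quad (x-y)^n+c\,\Pi(x)\Pi(y)=0,\qquad c\neq0,$$
which we regard as curves of bidegree $(n,n)$ in $\P^1\times\P^1$. Curves of a similar form were used by Schweizer \cite{s2} to share prescribed values.

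\begin{lemma}\label{irr}
For any set $S\subset\C$ of cardinality $n\geq5$ and any $c\neq0$, the curve $E_c$ is irreducible, and the functions $x$ and $y$ on its desingularization share the values in $S$. The points $(a,a)$, $a\in S$, are ordinary nodes of $E_c$.
\end{lemma}
\pr Since $\Pi$ has simple roots, $E_c$ contains no horizontal or vertical line. It does not contain the diagonal either. For $a\in S$, it meets the lines $x=a$ and $y=a$ only at $(a,a)$. Hence, on the desingularization of any component, $x$ and $y$ are distinct non-constant functions sharing the values in $S$. By Lemma \ref{form} their degree is at least $n$, so $E_c$ is reduced and irreducible. Finally, the lowest term of the equation at $(a,a)$ is $c\,\Pi'(a)^2(x-a)(y-a)$. \qed

\begin{lemma}\label{nodes}
Assume that $S=\{a_1,\dots,a_n\}$ is algebraically independent over $\Q$. Then the least genus of the curves $E_c$ is $n^2-3n$ for odd $n$, and $n^2-3n-1$ for even $n$.
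\end{lemma}
\pr We first check that $E_c$ is smooth at infinity. It does not contain $(\infty,\infty)$. In the coordinates $u=1/x$ and $y$, its equation is
$$(1-uy)^n+c\,\Pi(y)\prod_i(1-a_iu)=0.$$
At a singular point with $u=0$, we would have $\Pi'(y)=0$ and $ny=\sum a_i$. But $\Pi'(\sum a_i/n)$ is a polynomial in the $a_i$ with rational coefficients, and the example $\Pi=z^n+z$ shows that it is not identically zero. The line $y=\infty$ is treated in the same way.

Thus the singular points of $E_c$ other than the $(a_i,a_i)$ are the critical points, with critical value $-1/c$, of the function
$$\Phi(x,y)=\frac{\Pi(x)\Pi(y)}{(x-y)^n}$$
on the set $\Omega=\{(x,y)\in\C^2:(x-y)\Pi(x)\Pi(y)\neq0\}$. The critical points are given by
\begin{equation}\label{crit}
\sum_j\frac1{x-a_j}-\frac n{x-y}=0,\qquad \sum_j\frac1{y-a_j}+\frac n{x-y}=0.
\end{equation}

Let $(x_0,y_0)\in\Omega$ be a critical point, and let $\partial_1,\dots,\partial_n$ be derivations of $\C$ with $\partial_ia_j=\delta_{ij}$. Applying $\partial_i$ to \eqref{crit}, we find that the image of the Hessian of $\log\Phi$ at $(x_0,y_0)$ contains the vector
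$$\big((x_0-a_i)^{-2},\,(y_0-a_i)^{-2}\big).$$
These vectors span $\C^2$, because the function $(x_0-z)^2/(y_0-z)^2$ takes each value at most twice. Hence all critical points are non-degenerate, and all singularities of $E_c$ are nodes.

Next, by \eqref{crit}, the critical value $\lambda=\Phi(x_0,y_0)$ satisfies
$$\frac{\partial_i\lambda}{\lambda}=\frac1{a_i-x_0}+\frac1{a_i-y_0}.$$
If $(x_1,y_1)$ is another critical point with the same value, then the rational function
$$\frac1{z-x_0}+\frac1{z-y_0}-\frac1{z-x_1}-\frac1{z-y_1}$$
has at least five zeros. It therefore vanishes identically, and $(x_1,y_1)=(y_0,x_0)$. Since $\Phi(y,x)=(-1)^n\Phi(x,y)$, each critical level contains exactly one critical point for odd $n$, and exactly two for even $n$.

Finally, critical points exist. For $\Pi=z^n-1$, the left-hand sides of \eqref{crit} are, up to factors invertible on $\Omega$, equal to $x^{n-1}y-1$ and $xy^{n-1}-1$. These have a transversal common zero $(\zeta,\zeta^{1-n})\in\Omega$, where $\zeta$ is a primitive root of unity of order $n(n-2)$. By the implicit function theorem, a critical point exists for all nearby sets $S$, some of which are algebraically independent. Any two algebraically independent $n$-tuples are conjugate under an automorphism of $\C$, so a critical point exists for all of them.

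The arithmetic genus of $E_c$ is $(n-1)^2$. Subtracting the $n$ nodes on the diagonal leaves $n^2-3n+1$, and subtracting the one or two nodes of a critical level proves the lemma. \qed

\medskip
\noindent{\it Proof of Theorem \ref{t3}.} By Lemmas \ref{irr} and \ref{nodes}, the stated genus occurs. For the lower bound, we may assume that the pair is primitive, since passing from $R$ to $R_0$ does not increase the genus. If $d=n$, the bound follows from Lemmas \ref{form} and \ref{nodes}. If $d\geq n+1$, then \eqref{imp} gives
$$g\geq n^2-3n+\frac{n-8}2.$$
As $g$ is an integer, this suffices for $n\geq6$. For $n=5$ and $d\geq 6$, inequality \eqref{imp} shows that $g\leq9$ is possible only if $d=6$ and $g=9$, and this case is excluded by Theorem \ref{gen}. \qed

\section{Examples of meromorphic functions sharing many values}\label{exm}
In this section, we construct the pairs listed in Theorem \ref{t1}. The argument uses only Section 2.1.

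\begin{theorem}\label{ex}
Let $\Gamma$, $m$, $n$, $d_0$, $g_0$ be a row of the table in Theorem \ref{t1}. Then the map $\tau\mapsto m\tau$ preserves every $\Gamma$-orbit in $\P^1(\Q)$. The functions $h(\tau)$ and $h(m\tau)$ on $X(\Gamma\cap\Gamma_0(m))$ are distinct, have degree $d_0$, and share $n$ values. The genus of this surface is $g_0$, and $(n-4)d_0=2g_0-2$.
\end{theorem}
\pr The map $\tau\mapsto m\tau$ sends a primitive vector $(a,c)$ to $(ma/t,c/t)$, where $t=\gcd(m,c)$. We use the standard descriptions of cusps \cite[\S3.8]{ds}.

For $\Gamma(5)$, the orbit of $(a,c)$ is determined by its residue modulo $5$. This residue is preserved, because $m\equiv t\equiv1\pmod5$.

For $\Gamma_0(L)$, the orbit is determined by $e=\gcd(c,L)$ and the residue of $ac/e$ modulo $\gcd(e,L/e)$. Our map preserves $e$ and multiplies this residue by $m/t^2$. For $L=12$, $16$, $18$, the modulus divides $2$, $4$, $3$, respectively. In each case, both $m$ and $t^2$ are congruent to one. This proves the first statement.

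Conjugation by $\delta=\left(\begin{smallmatrix}m&0\\0&1\end{smallmatrix}\right)$ maps $\Gamma\cap\Gamma_0(m)$ into $\Gamma$. Hence $p=h(\tau)$ and $q=h(m\tau)$ are meromorphic functions on $X(\Gamma\cap\Gamma_0(m))$. They are distinct, since $\delta\notin\Gamma$. Let $S$ be the set of values of $h$ at the $n$ cusps of $\Gamma$. Both $p^{-1}(S)$ and $q^{-1}(S)$ are the set of all cusps, and $p=q$ at every cusp by the first statement. Thus the values in $S$ are shared.

By Lemma \ref{cusps}, $d=\psi(m)=d_0$ and $N=n\nu(m)$. Since $\nu(5)=\nu(7)=\nu(11)=2$ and $\nu(9)=4$, we have $N=2d$ in every row. As $\Gamma$ is torsion-free, $p$ and $q$ are unramified outside the cusps. Lemma \ref{count} now gives $2g-2=(n-4)d_0$, which agrees with the last column of the table. \qed

\medskip
An unramified covering multiplies both sides of \eqref{rh} by its degree, so Theorem \ref{ex} completes the proof of Theorem \ref{t1}. In particular, equality in \eqref{rh} occurs in arbitrarily large genus. Notice also that these pairs share no values besides the $n$ indicated ones, since an additional value would violate \eqref{rh}.

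We conclude with a verification of \eqref{jac} that does not use modular functions. After the same M\"obius change in both variables, \eqref{jac} becomes a curve $E_c$ with $n=6$. By Lemma \ref{irr}, it is irreducible, it has six nodes on the diagonal, and $x$ and $y$ share six values.

Let $\zeta^4=-1$. At the point $(\zeta,-\zeta)$, both sides of \eqref{jac} equal $-64\zeta^2$, and both have logarithmic derivatives $3/\zeta$ in $x$ and $-3/\zeta$ in $y$. So this point is singular. The curve is invariant under the substitutions
$$z\mapsto iz,\qquad z\mapsto\frac{1-z}{1+z},$$
applied simultaneously to $x$ and $y$. They generate the octahedral group, under which the orbit of $\zeta$ consists of the twelve midpoints of edges. Hence the curve has at least twelve singular points off the diagonal, and its genus is at most $25-6-12=7$. By Lemma \ref{count}, the genus is exactly seven.

\end{document}
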